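\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bempty}{{\boldsymbol{\emptyset}}}
\newcommand{\sle}{\widehat{\mathfrak{sl}_e}}
\newcommand{\sll}{\widehat{\mathfrak{sl}_l}}
\newcommand{\slinf}{\mathfrak{sl}_\infty}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A Greene formula for the crystals of higher level Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacon and Lecouvey characterized the highest weight vertices in the crystal of
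a level $l$ Fock space. We extend their theorem to all vertices. A single
formula of Greene type gives, for any multipartition, the highest weight vertex
of its connected component, its depths in the $\sle$-crystal and in the
Heisenberg crystal, and its position inside its component. We deduce a
non-recursive characterization of the Uglov and Kleshchev multipartitions, valid
for every $e$, every level and every multicharge. We also show that the branching
coefficients from $\slinf$ to $\sle$ introduced by Jacon and Lecouvey are
Littlewood--Richardson coefficients.
\end{abstract}

\section{Introduction}

Fix $e\geq2$ and $\bs\in\Z^l$. The Fock space $\mathcal{F}_\bs$ of \cite{JMMO}
is a module over $\mathcal{U}'_q(\sle)$ and over $\mathcal{U}_q(\slinf)$. Its
$\sle$-crystal $\G_{e,\bs}$ has the $l$-partitions as vertices. Each connected
component contains exactly one highest weight vertex, which we call the
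\emph{source} of the vertices of that component. Jacon and Lecouvey
\cite[Theorem 5.9]{JL} proved that the highest weight vertices are those whose
symbol is totally periodic, that is, can be dismantled by successive deletions of
$e$-periods. They deduced a decomposition of $\mathcal{F}_\bs$ and a branching
rule from $\slinf$ to $\sle$, in terms of tableaux defined by the same procedure.

Their theorem does not say what the source of a given vertex is. This question
contains two well-known problems. The first is to recognize the vertices whose
source is the empty $l$-partition $\bempty$. These are the Uglov multipartitions,
and the Kleshchev multipartitions are a special case. Direct criteria are known
when $0\leq s_0\leq\dots\leq s_{l-1}<e$ \cite{FLOTW}, for Kleshchev bipartitions
\cite{AKT} and, since the recent work \cite{AIM}, for Kleshchev multipartitions of
any level when $e=2$. In general one uses a sequence of crystal isomorphisms
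\cite{JL1,Ge1} or a recursion on extended Young diagrams \cite{Ja}; see also
\cite{JL3} for the related key maps. The second problem is to find the supports of
the simple modules in the category $\mathcal{O}$ of a cyclotomic rational Cherednik
algebra. By \cite{SV,Lo}, a support is determined by the depths of a multipartition
in $\G_{e,\bs}$ and in a second graph, the Heisenberg crystal. Gerber and Norton
\cite{GN} read the second depth on the abacus. The first one is computed by
algorithms, such as the removal of good nodes or Gerber's affine Schensted
procedure \cite{Ge1}.

The main purpose of this paper is to give a formula for the source of an
arbitrary vertex $\bla$. Extend the rows $B^0,\dots,B^{l-1}$ of its symbol to all
$c\in\Z$ by $B^{c+l}=B^c+e$. Write $X_j(\mu)$ for the set of $\beta$-numbers of a
partition $\mu$ with charge $j$, and put
$\delta(B,X)=\min(|B\setminus X|,|X\setminus B|)$. We prove in Theorem
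\ref{Th_main} that the number of nodes of residue $j$ in the source of $\bla$ is
\[
\min\ \sum_{c}\delta\bigl(B^c,X_j(\mu^c)\bigr),
\]
where the minimum is over the bounded chains of partitions
$\cdots\subseteq\mu^{c}\subseteq\mu^{c-1}\subseteq\cdots$. Truncating the sum
gives the length of every diagonal of the source, hence the source itself. If $r$
columns of the chain are allowed to grow indefinitely, the minimum drops by
$\sigma'_1+\dots+\sigma'_r$, where $\sigma$ is the partition which locates $\bla$
in the Heisenberg crystal. Thus the same minimum yields both depths.

We give two applications. First, $\bla$ is an Uglov multipartition if and only if
its symbol contains no lattice walk of positive score (Theorem \ref{Th_Uglov}).
There is no restriction on $e$, $l$ or $\bs$, so this covers all Kleshchev
multipartitions. Second, the formula applied to the level-rank dual of $\bla$
computes the isomorphism from the component of $\bla$ to the component of an empty
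multipartition (Theorem \ref{Th_P}). Our description of the highest weight
vertices also shows that each branching coefficient of \cite{JL} is a single
Littlewood--Richardson coefficient, and that each of the corresponding
multiplicities in $\mathcal{F}_\bs$ is a single skew Kostka number (Theorem
\ref{Th_LR}).

The model for our formula is Greene's theorem \cite{Gr}. We prove it by showing
invariance under the crystal operators and then evaluating at highest weight
vertices, as van Leeuwen \cite{vL} does for finite matrices. Greene invariants on
a cylinder appear in \cite{IMS,IMSS} in a different setting, that of the skew RSK
dynamics. The periodic extension of the symbol is the one used by Gerber
\cite{Ge3} for level-rank duality, and our chains of cost zero are analogous to
the defining chains of standard monomial theory \cite{Li}.

\bigskip

Section 2 fixes the notation. In Section 3, we encode the highest weight vertices
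by interlacing patterns. The formula is proved in Section 4 and applied to Uglov
multipartitions in Section 5. Section 6 deals with the multiplicities.

\section{Preliminaries on symbols and crystals}

Throughout, $e\geq2$ and $l\geq1$ are integers and $x_+=\max(x,0)$. We identify a
partition $\mu$ with its set of nodes $\{(a,b)\mid a\geq1,\ 1\leq b\leq\mu_a\}$,
and $\mu'$ is its conjugate.

\subsection{Charged partitions}

For a partition $\mu$ and a \emph{charge} $j\in\Z$, set
\begin{equation}\label{eq_X}
X_j(\mu)=\{\mu_a-a+1+j\mid a\geq1\},\qquad\text{so that}\qquad
\Z\setminus X_j(\mu)=\{j+b-\mu'_b\mid b\geq1\}.
\end{equation}
Every subset of $\Z$ which is bounded above, and whose complement is bounded below,
has this form for a unique pair $(\mu,j)$. The \emph{content} of the node $(a,b)$
is $b-a+j$. The partition $\mu$ has an addable node of content $x$ if and only if
$X_j(\mu)\cap\{x,x+1\}=\{x\}$, and a removable node of content $x$ if and only if
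this intersection is $\{x+1\}$. Adding a node of content $x$ replaces $x$ by $x+1$.

If $B$ has charge $s$ and $X$ has charge $j$, then
$|B\setminus X|-|X\setminus B|=s-j$. Hence
\begin{equation}\label{eq_delta}
\delta(B,X):=\min(|B\setminus X|,|X\setminus B|)=|B\setminus X|-(s-j)_+ .
\end{equation}
This number vanishes exactly when one of the two sets contains the other.
Moreover $\delta(X_s(\lambda),X_j(\emptyset))$ is the number of nodes of content
$j$ in the partition $\lambda$ with charge $s$. Indeed, both count the indices
$a>(s-j)_+$ such that $\lambda_a-a+s\geq j$.

\subsection{The array of a multipartition}

Let $\bla=(\lambda^0,\dots,\lambda^{l-1})$ be an $l$-partition with multicharge
$\bs=(s_0,\dots,s_{l-1})$. Its rank $|\bla|$ is its number of nodes. We extend the
indices to all $c\in\Z$ by $\lambda^{c+l}=\lambda^c$ and $s_{c+l}=s_c+e$, and we put
\[
B^c=X_{s_c}(\lambda^c),\qquad M=\{(x,c)\in\Z^2\mid x\in B^c\}.
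\]
The sets $B^0,\dots,B^{l-1}$ are the rows of the symbol of $\bla$ as defined in
\cite{JL}. We call $M$ the \emph{array} of $\bla$. It is invariant under
translation by $(e,l)$. Its elements are \emph{beads} and the other points of
$\Z^2$ are \emph{holes}. The point $(x,c)$ lies in column $x$ and row $c$, and rows
are numbered upwards. Each column has only beads in its high rows and only holes in
its low rows. In particular
\[
N(x,c)=\#\{c'\leq c\mid x\in B^{c'}\}
\]
is finite. We write $D_\bla(j,c)$ for the number of nodes of content $j$ in
$\lambda^c$, for the charge $s_c$. These numbers determine $\bla$, and
$\sum_{c\in\Z}D_\bla(j,c)$ is the number of nodes of $\bla$ of residue $j$, that is,
of content congruent to $j$ modulo $e$.

\begin{Exa}\label{Exa_array}
For $e=2$, $\bs=(0,0)$ and $\bla=((1),(3))$, a part of the array is
\[
\begin{array}{r|cccccccccc}
 &-4&-3&-2&-1&0&1&2&3&4&5\\ \hline
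3&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\cdot&\cdot&\cdot&\bullet\\
2&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\cdot&\bullet&\cdot&\cdot\\
1&\bullet&\bullet&\bullet&\bullet&\cdot&\cdot&\cdot&\bullet&\cdot&\cdot\\
0&\bullet&\bullet&\bullet&\bullet&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot\\
-1&\bullet&\bullet&\cdot&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot\\
-2&\bullet&\bullet&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\end{Exa}

\subsection{The crystal graph}

We use the conventions of \cite{JL} for the crystal $\G_{e,\bs}$ of \cite{JMMO}.
List the addable and removable nodes of $\bla$ of residue $i$ by increasing content
and, for equal contents, by decreasing index of the component. Encode them by
letters $A$ and $R$ respectively, and reduce the word by deleting factors $RA$ as
long as possible. Then $\tilde f_i$ adds the node of the last surviving $A$, and
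$\tilde e_i$ removes the node of the first surviving $R$. The \emph{depth} of $\bla$
is $|\bla|$ minus the rank of its source.

For $x\in\Z$, let $w_x$ be the word obtained by reading the rows of $M$ from top
to bottom, writing $A$ when $B^c\cap\{x,x+1\}=\{x\}$ and $R$ when this
intersection is $\{x+1\}$. For $0\leq c<l$, the row $c+kl$ records the addable or
removable node of content $x-ke$ of $\lambda^c$. So $w_x$ is the word described
above, for the residue of $x$.

\begin{lemma}\label{Lem_word}
\begin{enumerate}
\item The vertex $\bla$ is of highest weight if and only if
$N(x,c)\geq N(x+1,c)$ for all $x,c\in\Z$.
\item Assume $\tilde f_i\bla\neq0$. There is a family of points
$(x_k,c_k)=(x_0+ke,c_0+kl)$, $k\in\Z$, such that the array of $\tilde f_i\bla$ is
obtained by moving each bead $(x_k,c_k)$ to $(x_k+1,c_k)$. In the word $w_{x_k}$,
every interval of rows beginning just below $c_k$ contributes at least as many
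letters $R$ as $A$, and every interval of rows ending just above $c_k$ contributes
at least as many letters $A$ as $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
No $R$ survives in $w_x$ if and only if each suffix has at least as many letters
$A$ as $R$. For the suffix given by the rows $\leq c$, the difference is
$N(x,c)-N(x+1,c)$. This proves 1. In 2, take for $x_0$ an integer of residue $i$
and for $c_0$ the row of the last surviving $A$ of $w_{x_0}$. No cancellation
takes place across this letter, and every $R$ before it and every $A$ after it is
cancelled. This gives the two inequalities for $k=0$, hence for all $k$ by
periodicity.
\end{proof}

\section{Highest weight vertices and interlacing patterns}

\subsection{Patterns}

\begin{Def}
A \emph{pattern} is a sequence $(p_k)_{k\geq1}$ of weakly increasing functions
$\Z\to\Z$ with $p_k(c+l)=p_k(c)+e$, such that the \emph{gaps}
\[
g_k(c)=p_k(c-1)-p_{k+1}(c)
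\]
are nonnegative, and vanish identically for $k$ large. Its \emph{periods} are the sets
\[
P_k=\{(x,c)\in\Z^2\mid p_k(c-1)<x\leq p_k(c)\}.
\]
\end{Def}

Each $g_k$ is $l$-periodic. For fixed $c$, the sequence $p_k(c)$ decreases weakly,
and it tends to $-\infty$ because $p_{k+l}(c)\leq p_k(c-l)=p_k(c)-e$.

\begin{Prop}\label{Prop_pattern}
The map $(p_k)\mapsto\bigsqcup_kP_k$ is a bijection from the patterns to the
arrays of highest weight vertices, for all multicharges. It satisfies
\begin{equation}\label{eq_N}
N(x,c)=\#\{k\mid p_k(c)\geq x\}.
\end{equation}
\end{Prop}

\begin{proof}
Start with a pattern. In row $c$, the periods occupy disjoint intervals, possibly
empty, and those of $P_k$ and $P_{k+1}$ are separated by $g_k(c)$ holes. So their
union is the array of a charged $l$-partition. Each $P_k$ has exactly one bead in
column $x$, and this bead lies in a row $\leq c$ if and only if $p_k(c)\geq x$.
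This gives (\ref{eq_N}). Hence the array determines the pattern, and it is of
highest weight by Lemma \ref{Lem_word}.

Conversely, let $M$ be of highest weight. The function $x\mapsto N(x,c)$ decreases
weakly from $+\infty$ to $0$. Put $p_k(c)=\max\{x\mid N(x,c)\geq k\}$, so that
(\ref{eq_N}) holds. We have $p_k(c+l)=p_k(c)+e$ by periodicity. The difference
$N(x,c)-N(x,c-1)$ is $1$ on beads and $0$ on holes. It follows that
$p_{k+1}(c)\leq p_k(c-1)\leq p_k(c)$ and that $M=\bigsqcup_kP_k$. Each row has a
leftmost hole, so $g_k(c)=0$ for $k$ large, uniformly in $c$ by periodicity.
\end{proof}

\begin{Rem}\label{Rem_JL}
This is a reformulation of the theorem of Jacon and Lecouvey. In the rows
$0,\dots,l-1$, the set $P_1$ consists of $e$ beads in consecutive columns. They
start at the largest entry of the symbol and go weakly down, and each is the lowest
bead of its column. So they form the $e$-period of \cite{JL}. Deleting it leaves
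the pattern $(p_{k+1})_{k\geq1}$, hence $P_k$ gives the $k$-th period removed by
their procedure. Similar pictures, in dual form, occur in \cite{Ti,Ge3}.
\end{Rem}

\subsection{Closing the gaps}

Let $\bla$ be any vertex of $\G_{e,\bs}$ and let $(p_k)$ be the pattern of its
source. Define a partition $\sigma=\sigma(\bla)$ by
\[
\sigma_k-\sigma_{k+1}=\min_{c\in\Z}g_k(c)\qquad(k\geq1).
\]
For $r\in\Z_{\geq0}\cup\{\infty\}$, set
\[
p_k^{[r]}=p_k-\min(r,\sigma_k).
\]
This lowers $g_k$ by at most $\sigma_k-\sigma_{k+1}$, so $(p_k^{[r]})$ is a pattern.
Only finitely many beads move in each row, so the multicharge is still $\bs$. We
denote by $\bla^{[r]}$ the corresponding highest weight vertex of $\G_{e,\bs}$.
Thus $\bla^{[0]}$ is the source of $\bla$.

\begin{Rem}\label{Rem_Heis}
These objects have the following known meaning, which is not used in our proofs.
Let $l\geq2$. The Heisenberg crystal commutes with the $\sle$-crystal \cite{SV,Lo}.
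By \cite[Theorem A and Remark 3.6]{GN}, its arrows between totally periodic symbols
are the shifts of a $k$-th period by one step to the right whose result is again the
$k$-th period. By Remark \ref{Rem_JL}, these are the changes $p_k\mapsto p_k+1$
which lead from a pattern to a pattern. Hence $|\sigma(\bla)|$ is the depth of
$\bla$ in the Heisenberg crystal, and $\bla^{[\infty]}$ is the vertex reached from
$\bla$ which is a source for both crystals.
\end{Rem}

\section{A formula for the source of an arbitrary vertex}

\subsection{Chains and their costs}

Fix $j,t\in\Z$ and $r\in\Z_{\geq0}\cup\{\infty\}$.

\begin{Def}
A \emph{chain} is a sequence of partitions
$\mu^t\subseteq\mu^{t-1}\subseteq\mu^{t-2}\subseteq\cdots$, all with charge $j$.
It is an \emph{$r$-chain} if its union has only finitely many nodes $(a,b)$ with
$b>r$. Its \emph{cost} for $\bla$ is $\sum_{c\leq t}\delta(B^c,X_j(\mu^c))$. We put
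\[
E^r_\bla(j,t)=\min_{r\text{-chains}}\ \sum_{c\leq t}\delta\bigl(B^c,X_j(\mu^c)\bigr).
\]
\end{Def}

The $0$-chains are the eventually constant chains, and every chain is an
$\infty$-chain. The chain of empty partitions has the finite cost
$\sum_{c\leq t}D_\bla(j,c)$.

A \emph{hit} of a chain is a bead $(x,c)$ with $c\leq t$ and $x\notin X_j(\mu^c)$.
By (\ref{eq_delta}),
\begin{equation}\label{eq_hits}
\text{cost}=\text{number of hits}-\sum_{c\leq t}(s_c-j)_+ .
\end{equation}
The last sum is finite and depends neither on $\bla$ nor on the chain. We may
therefore minimize the number of hits. Each column contains finitely many of them.

\subsection{Invariance under the crystal operators}

\begin{Prop}\label{Prop_inv}
If $\tilde f_i\bla\neq0$, then $E^r_{\tilde f_i\bla}(j,t)=E^r_\bla(j,t)$.
\end{Prop}

\begin{proof}
Let $M$ and $\widetilde M$ be the arrays of $\bla$ and $\tilde f_i\bla$, and take
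$(x_k,c_k)$ as in Lemma \ref{Lem_word}. Let $S_k$ be the union of the columns $x_k$
and $x_k+1$. The $S_k$ are pairwise disjoint since $e\geq2$. The two arrays agree
outside the $S_k$, and inside $S_k$ they differ only in row $c_k$.

Consider an $r$-chain $(\mu^c)$. For each $k$ such that $c_k\leq t$ and
$\mu^{c_k}$ has an addable node $\gamma_k$ of content $x_k$, add $\gamma_k$ to all
the $\mu^c$, $c\leq c_k$, which do not contain it. These $c$ form an interval $I_k$
with largest element $c_k$, and $\gamma_k$ is addable to each of these partitions
because they contain $\mu^{c_k}$. Each $\mu^c$ receives finitely many addable
nodes, and we obtain a chain. It is an $r$-chain: for $r$ finite, a new node $(a,b)$
with $b>r$ either lies just below one of the finitely many old nodes in the columns
$>r$, or extends the first row of some $\mu^c$, and these rows are bounded.

We claim that the new chain has no more hits on $\widetilde M$ than the old one
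has on $M$. Nothing changes outside the $S_k$, nor in $S_k$ when $c_k>t$. Let
$c_k\leq t$.
\begin{itemize}
\item If $\gamma_k$ does not exist, the only change in $S_k$ is the move of the
bead $(x_k,c_k)$. This increases the number of hits only if
$X_j(\mu^{c_k})\cap\{x_k,x_k+1\}=\{x_k\}$, which is excluded.
\item If $\gamma_k$ exists, the set $X_j(\mu^c)\cap\{x_k,x_k+1\}$ changes from
$\{x_k\}$ to $\{x_k+1\}$ for $c\in I_k$. Row $c_k$ has no hit in $S_k$, before or
after. Another row of $I_k$ gains one hit if it gives a letter $A$ of $w_{x_k}$,
loses one if it gives a letter $R$, and otherwise keeps the same number. By Lemma
\ref{Lem_word}, the total in $S_k$ does not increase.
\end{itemize}
This proves $E^r_{\tilde f_i\bla}(j,t)\leq E^r_\bla(j,t)$.

For the other inequality, start again from any $r$-chain. For each $k$ such that
$c_k\leq t$ and $\mu^{c_k}$ has a removable node $\gamma_k$ of content $x_k$, delete
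$\gamma_k$ from all the $\mu^c$, $c_k\leq c\leq t$, which contain it. These $c$ form
an interval $I_k$ with least element $c_k$, and $\gamma_k$ is removable from each of
these partitions because they are contained in $\mu^{c_k}$. We get an $r$-chain, and
we compare its hits on $M$ with those of the old chain on $\widetilde M$. If
$\gamma_k$ does not exist, moving the bead $(x_k+1,c_k)$ back does not increase the
number of hits. If it exists, row $c_k$ has no hit in $S_k$ before or after, while
the other rows of $I_k$ gain one hit for each $R$ and lose one for each $A$. By
Lemma \ref{Lem_word}, the total in $S_k$ again does not increase.
\end{proof}

\subsection{The minimum at a highest weight vertex}

We now view a chain as a family of disjoint paths. By (\ref{eq_X}), the complement
of $X_j(\mu^c)$ consists of the integers $y_b(c)=j+b-(\mu^c)'_b$, $b\geq1$. They satisfy
\[
y_b(c-1)\leq y_b(c)\leq j+b,\qquad y_b(c)<y_{b+1}(c).
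\]
The \emph{$b$-th path} is the set $\{(y_b(c),c)\mid c\leq t\}$. The hits are the
beads which lie on a path.

\begin{Prop}\label{Prop_hw}
Let $\bla$ be a highest weight vertex with pattern $(p_k)$, and let
$\rho_k=\min(r,\sigma_k)$. The least number of hits of an $r$-chain is
\[
\sum_{k\geq1}\bigl(p_k(t)-\rho_k-j\bigr)_+ .
\]
\end{Prop}

\begin{proof}
\emph{Lower bound.} Take an $r$-chain with finitely many hits. Each period acts as
a barrier, in the following sense:
\begin{equation}\label{eq_barrier}
y_b(c)\leq p_k(c)\ \text{ and }\ (y_b(c),c)\notin P_k
\quad\Longrightarrow\quad y_b(c-1)\leq y_b(c)\leq p_k(c-1).
\end{equation}
Fix $k$, and let $J$ be the set of $b$ with $1\leq b\leq p_k(t)-j$ such that the
$b$-th path avoids $P_k$. The paths are pairwise disjoint, and so are the periods.
It thus suffices to show that $|J|\leq\rho_k$.

Let $b\in J$. Then $y_b(t)\leq p_k(t)$, and (\ref{eq_barrier}) gives
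$y_b(c)\leq p_k(c-1)$ for all $c\leq t$. So $(\mu^c)'_b$ is unbounded, which forces
$b\leq r$. Hence $|J|\leq r$.

For $c$ small enough, $(y_b(c),c)$ is a hole. There is then a unique $m=m(c)\geq k$
such that
\[
p_{m+1}(c)<y_b(c)\leq p_m(c-1).
\]
The next point of the path is a hole with $y_b(c-1)\leq p_m(c-1)$, so
$y_b(c-1)\leq p_m(c-2)$ and $m(c-1)\geq m(c)$. Moreover $m(c)$ is bounded, because
$g_m=0$ for $m$ large. So $m(c)$ takes a constant value $m_b\geq k$ for $c$ small.
Given $m$, there are arbitrarily small $c$ with $g_m(c)=\sigma_m-\sigma_{m+1}$.
Looking at such a row, we see that at most $\sigma_m-\sigma_{m+1}$ elements $b\in J$
have $m_b=m$. Summing over $m\geq k$ gives $|J|\leq\sigma_k$.

\emph{Upper bound.} For $1\leq b\leq\rho_1$, let $k=\sigma'_b$, so that
$\sigma_{k+1}<b\leq\sigma_k$, and put
\[
z_b(c)=p^{[\infty]}_{k+1}(c)+b=p_{k+1}(c)+b-\sigma_{k+1}.
\]
Then $p_{k+1}(c)<z_b(c)\leq p_k(c-1)$, so $(z_b(c),c)$ is a hole for every $c$.
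The quantity $z_b(c)-b$ increases weakly with $b$ and with $c$. Hence there is an
$r$-chain with column lengths $(\mu^c)'_b=(j+b-z_b(c))_+$ for $b\leq\rho_1$ and
$(\mu^c)'_b=0$ for $b>\rho_1$. Its paths are given by
\[
y_b(c)=\min(j+b,z_b(c))\quad(b\leq\rho_1),\qquad y_b(c)=j+b\quad(b>\rho_1).
\]
Assume that the $b$-th path meets $P_m$ in row $c$. Then $y_b(c)=j+b$, and so
$b\leq p_m(c)-j\leq p_m(t)-j$. Also $b>\rho_m$. Indeed, otherwise $b\leq\rho_1$ and
$m\leq\sigma'_b$, which gives $y_b(c)\leq z_b(c)\leq p_m(c-1)$. Since $P_m$ has
only one bead in column $j+b$, it contains at most $(p_m(t)-\rho_m-j)_+$ hits.
\end{proof}

\subsection{The main theorem}

\begin{Th}\label{Th_main}
Let $e\geq2$, $\bs\in\Z^l$ and let $\bla$ be any $l$-partition. For all
$j,t\in\Z$ and $r\in\Z_{\geq0}\cup\{\infty\}$, we have
\[
E^r_\bla(j,t)=\sum_{c\leq t}D_{\bla^{[r]}}(j,c).
\]
In particular, the $c$-th component of the source of $\bla$ has exactly
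$E^0_\bla(j,c)-E^0_\bla(j,c-1)$ nodes of content $j$. Two vertices of $\G_{e,\bs}$
are in the same connected component if and only if they have the same function $E^0$.
\end{Th}

\begin{proof}
Both sides are constant on connected components, the left one by Proposition
\ref{Prop_inv}. So we can assume that $\bla$ is of highest weight. By Proposition
\ref{Prop_hw}, the least number of hits is $\sum_k(p^{[r]}_k(t)-j)_+$. By
(\ref{eq_N}), this is the number of beads $(x,c)$ with $x>j$ and $c\leq t$ in the
array of $\bla^{[r]}$. These beads are the hits of the empty chain on that array.
By (\ref{eq_hits}), $E^r_\bla(j,t)$ is the cost of the empty chain for $\bla^{[r]}$,
which is the right hand side.
\end{proof}

For $t$ large, $E^r_\bla(j,t)$ is thus the number of nodes of residue $j$ in
$\bla^{[r]}$. We denote this value by $E^r_\bla(j)$. Let $\Lambda_i$ and $\alpha_i$,
$i\in\Z/e\Z$, be the fundamental weights and the simple roots of $\sle$.

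\begin{Cor}\label{Cor_depth}
The component of $\bla$ has highest weight
$\sum_{c=0}^{l-1}\Lambda_{s_c}-\sum_{j=0}^{e-1}E^0_\bla(j)\alpha_j$, and the depth
of $\bla$ is
\[
|\bla|-\sum_{j=0}^{e-1}E^0_\bla(j).
\]
For every $j$ and every finite $r$, the partition $\sigma=\sigma(\bla)$ satisfies
\[
\sigma'_1+\dots+\sigma'_r=E^0_\bla(j)-E^r_\bla(j),\qquad
|\sigma|=E^0_\bla(j)-E^\infty_\bla(j).
\]
\end{Cor}

\begin{proof}
The first assertions are immediate. For $t$ large, Propositions \ref{Prop_inv} and
\ref{Prop_hw} give $E^0_\bla(j,t)-E^r_\bla(j,t)=\sum_k\min(r,\sigma_k)$, for $r$
finite or not.
\end{proof}

By Remark \ref{Rem_Heis} and \cite{SV,Lo}, the corollary gives the two integers
which determine the support of the simple Cherednik algebra module labelled by
$\bla$, with the conventions of \cite{GN}.

\begin{Cor}\label{Cor_finite}
If $|\bla|\leq n$, the minimum $E^0_\bla(j,t)$ is attained by a chain of partitions
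contained in the staircase $(n,n-1,\dots,1)$. Only the rows with $|s_c-j|<2n$
contribute to the cost of such a chain.
\end{Cor}

\begin{proof}
The empty chain is optimal for the source, and $\bla$ is reached from the source in
at most $n$ steps. At each step, the first construction in the proof of Proposition
\ref{Prop_inv} turns an optimal chain into an optimal chain, and it only adds
addable nodes. So the size of the staircase grows by at most one. Finally,
$X_j(\mu^c)$ lies between $\Z_{\leq j-n}$ and $\Z_{\leq j+n}$, and $B^c$ lies
between $\Z_{\leq s_c-n}$ and $\Z_{\leq s_c+n}$. One of them contains the other when
$|s_c-j|\geq2n$.
\end{proof}

\begin{Exa}
\begin{enumerate}
\item Take $\bla$ as in Example \ref{Exa_array}. For $j=0$, choose
$\mu^c=\emptyset$ for $c\geq2$ and $\mu^c=(1)$ for $c\leq1$. Only row $1$ has a
cost, equal to $1$. A cost $0$ in the rows $1$ and $0$ would require
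$(3)=\mu^1\subseteq\mu^0=(1)$. So $E^0_\bla(0,t)$ is $0$ for $t\leq0$ and $1$ for
$t\geq1$. For $j=1$, the choice $\mu^c=\emptyset$ for $c\geq2$ and $\mu^c=(2,1)$ for
$c\leq1$ has cost $0$. The source is therefore $(\emptyset,(1))$ and the depth is $3$.
\item Take $l=1$, $\bs=(0)$ and the highest weight vertex $\bla=(1^e)$, so that
$E^0_\bla(0)=1$. The $1$-chain in which $\mu^c$ is a column of length $e(1-c)_+$ has
cost $0$. Hence $\sigma(\bla)=(1)$.
\end{enumerate}
\end{Exa}

\section{Uglov and Kleshchev multipartitions}

\subsection{A non-recursive characterization}

Let $\bla$ have rank at most $n$, with $n\geq1$. Recall that $\bla$ is an Uglov
multipartition when its source is $\bempty$. If $s_c-s_{c+1}>2n$ for
$0\leq c<l-1$, the addable and removable nodes are ordered first by their component.
One then gets the Kleshchev multipartitions, up to the usual conventions on
conjugation and on the order of the components.

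\begin{Def}
A \emph{$j$-walk} is a finite walk in the strip
$\{(x,c)\in\Z^2\mid |x-j|\leq n\}$, with unit steps to the left, to the right or
downwards, whose two ends lie on the boundary $|x-j|=n$. A step between $(x-1,c)$
and $(x,c)$ is \emph{favourable} if
\begin{itemize}
\item it goes to the left, $x\in B^c$ and $s_c\leq j$, or
\item it goes to the right, $x\notin B^c$ and $s_c\geq j$.
\end{itemize}
The \emph{score} of a walk is the number of its favourable steps minus the number
of its other horizontal steps.
\end{Def}

\begin{Th}\label{Th_Uglov}
For any $e\geq2$ and any $\bs\in\Z^l$, the following are equivalent.
\begin{enumerate}
\item $\bla$ is an Uglov multipartition.
\item For $j=0,\dots,e-1$, no $j$-walk has a positive score.
\item For $j=0,\dots,e-1$, there is a family of partitions $(\mu^c)_{c\in\Z}$,
taking finitely many values, such that for all $c$ we have
$\mu^{c}\subseteq\mu^{c-1}$ and one of the sets $B^c$, $X_j(\mu^c)$ contains the other.
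\end{enumerate}
\end{Th}

\begin{proof}
The \emph{profile} of a partition $\mu$ with charge $j$ is the function
\[
H(x)=|x-j|+2\,\#\{\text{nodes of $\mu$ of content }x\}.
\]
The difference $H(x-1)-H(x)$ is $1$ if $x\in X_j(\mu)$ and $-1$ otherwise. The
profiles are exactly the functions with steps $\pm1$ which equal $|x-j|$ for $|x|$
large, and inclusion of partitions corresponds to inequality of profiles.

$1\Rightarrow2$. Consider a $j$-walk starting in row $t$. By Theorem \ref{Th_main}
and Corollary \ref{Cor_finite}, there is a chain $(\mu^c)_{c\leq t}$ of cost $0$
whose profiles $H_c$ satisfy $H_c(j\pm n)=n$. We have $B^c\subseteq X_j(\mu^c)$ if
$s_c\leq j$, and $X_j(\mu^c)\subseteq B^c$ if $s_c\geq j$. Follow the value
$H_c(x)$ along the walk. It increases by $1$ at a favourable step, decreases by at
most $1$ at another horizontal step, and does not decrease at a downward step. It
equals $n$ at both ends, so the score is at most $0$.

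$2\Rightarrow3$. For $|x-j|\leq n$, let $H_c(x)-n$ be the largest score of a walk
in the strip, with the same three kinds of steps, from a point of the boundary to
$(x,c)$. Such a walk can be completed into a $j$-walk with at most $n$ more steps.
So $H_c(x)$ is well defined and at most $2n$. Also $H_c(j\pm n)=n$. By appending one
step to a walk, we get $H_{c-1}\geq H_c$ and $|H_c(x-1)-H_c(x)|\leq1$. The latter is
an equality because $H_c(x)\equiv x-j\pmod 2$. Extended by $|x-j|$ outside the
strip, $H_c$ is therefore the profile of a partition $\mu^c$. These partitions take
finitely many values and $\mu^c\subseteq\mu^{c-1}$.

Assume $s_c\leq j$ and let $x\in B^c$. Then $x\leq s_c+n\leq j+n$. If $x>j-n$,
appending a favourable step gives $H_c(x-1)\geq H_c(x)+1$, and this inequality is
clear if $x\leq j-n$. So $B^c\subseteq X_j(\mu^c)$. Assume now $s_c\geq j$ and let
$x\notin B^c$. Then $x>s_c-n\geq j-n$. If $x\leq j+n$, appending a favourable step
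gives $H_c(x)\geq H_c(x-1)+1$, and this inequality is clear if $x>j+n$. So
$X_j(\mu^c)\subseteq B^c$.

$3\Rightarrow1$. We have $E^0_\bla(j,t)=0$ for all $t$. By Theorem \ref{Th_main},
the source of $\bla$ has no node of residue $j$, for any $j$.
\end{proof}

Favourable steps occur only in the finitely many rows with $|s_c-j|<2n$. So
condition 2 concerns a finite rectangle of the array.

\begin{Exa}
In Example \ref{Exa_array}, take $j=0$ and $n=4$. Start at $(4,1)$, make two steps
to the left, one step down and two steps to the right. The last three horizontal
steps are favourable, so the score is $2$. Hence $((1),(3))$ is not an Uglov
bipartition.
\end{Exa}

\subsection{The position of a vertex in its component}

Assume $l\geq2$, and identify charged multipartitions with their arrays. The set
\[
M^*=\{(c,x)\in\Z^2\mid(x,c)\notin M\}
\]
is invariant under translation by $(l,e)$. It is the array of a charged
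$e$-partition, viewed as a vertex of an $\sll$-crystal, and all our results apply to
it with $e$ and $l$ exchanged. The involution $*$ is the level-rank duality, in the
form given in \cite{Ge3}. We use Gerber's commutation theorem
\cite[Theorem 4.8]{Ge2}: a Kashiwara operator of $\sll$, transported by $*$, either
vanishes on a given $\sle$-component or maps it isomorphically onto another one. Put
\[
\Phi(M)=\bigl((M^*)^{[\infty]}\bigr)^* .
\]
By Theorem \ref{Th_main}, this array is explicitly determined by
\begin{equation}\label{eq_Phi}
D_{\Phi(M)^*}(j,t)=E^\infty_{M^*}(j,t)-E^\infty_{M^*}(j,t-1).
\end{equation}
The next theorem shows that (\ref{eq_Phi}) is a formula for the isomorphism which
is constructed algorithmically in \cite{Ge1}, up to the normalization of the final
multicharge. Its proof is a version, in terms of patterns, of the reduction step of
that paper.

\begin{Th}\label{Th_P}
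On each connected component of $\G_{e,\bs}$, the map $\Phi$ given by (\ref{eq_Phi})
is a crystal isomorphism onto the component of $\bempty$ in $\G_{e,\mathbf{v}}$, for
a multicharge $\mathbf{v}$ with $v_0\leq\dots\leq v_{l-1}\leq v_0+e$.
\end{Th}

\begin{proof}
The array $\Phi(M)$ only depends on the source of $M^*$. By the commutation theorem,
we can thus assume that $M^*$ is of highest weight for every $M$ in the component.
Let $(p_k)$ be the pattern of $M^*$, with gaps $g_k$. The holes of column $x$ of $M$
are in the rows $c$ with $p_k(x-1)<c\leq p_k(x)$ for some $k$.

Write $w_x=u_0u_1u_2\cdots$, where $u_0$ comes from the rows $c>p_1(x)$ and $u_k$
from the rows $p_{k+1}(x)<c\leq p_k(x)$. Among the latter rows, column $x$ has beads
in the $g_k(x)$ lowest ones and column $x+1$ in the $g_k(x+1)$ highest ones. Hence
\[
u_0=A^{p_1(x+1)-p_1(x)},\qquad
u_k=R^{a_k}A^{b_k}\quad\text{with}\quad a_k-b_k=g_k(x+1)-g_k(x).
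\]
The reduced form of each $u_k$ is unchanged when constants are added to the
functions of the pattern. So $M$ and $\Phi(M)$ have the same reduced words.

The last surviving $A$, if it exists, is the last letter of some $u_{k-1}$, with the
same $k$ for $M$ and $\Phi(M)$. It lies in row $p_k(x)+1$, and $p_k(x)<p_k(x+1)$.
For the residue $i$ of $x$, the operator $\tilde f_i$ thus increases $p_k$ by $1$ on
$x+e\Z$. Up to periodicity, this lowers $g_{k-1}(x)$ by $1$ if $k\geq2$, raises
$g_k(x+1)$ by $1$, and changes no other gap. Since an $A$ survives in $u_{k-1}$ and
none survives in $u_k$, we have $g_{k-1}(x)>g_{k-1}(x+1)$ if $k\geq2$, and
$g_k(x+1)\geq g_k(x)$. So we get a pattern with the same minimal gaps. It follows
that $\Phi$ commutes with the $\tilde f_i$, and then with the $\tilde e_i$. It is
therefore an isomorphism onto a component.

Let $M_0$ be the source of that component, and let now $(p_k)$ and $g_k$ refer to
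$M_0^*$. Each $g_k$ is periodic with minimum $0$. If some $g_k$ is nonzero, take the
largest such $k$, and $x$ with $g_k(x+1)>g_k(x)$. Then an $R$ of $u_k$ survives in
$w_x$, a contradiction. So all the gaps vanish, and row $c$ of $M_0$ is
$\{x\mid p_1(x)<c\}$. This is a set $\Z_{\leq v_c}$, where $v_c$ increases weakly
with $c$ and $v_{c+l}=v_c+e$.
\end{proof}

\section{Multiplicities in the Fock space}

\subsection{The skew shape of a weight}

The $\slinf$-weight of a charged $l$-partition is
$\sum_x(d_x-d_{x+1})\Lambda_{x,\infty}$, where the $\Lambda_{x,\infty}$ are the
fundamental weights and $d_x$ is the number of rows $B^0,\dots,B^{l-1}$ containing
$x$. Following \cite{JL}, let $M^e_{\bs,\nu}$ be the number of highest weight
vertices of $\G_{e,\bs}$ of $\slinf$-weight $\nu$. When $s_0\leq\dots\leq s_{l-1}$,
let $m^e_{\bs,\nu}$ be the number of those whose symbol is semistandard. If all the
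rows contain $\Z_{\leq z}$, this condition means that
\begin{equation}\label{eq_ss}
|B^0\cap(z,x]|\leq|B^1\cap(z,x]|\leq\dots\leq|B^{l-1}\cap(z,x]|
\qquad\text{for all }x>z.
\end{equation}
By \cite[\S6.3]{JL}, the semistandard highest weight vertices label the irreducible
$\mathcal{U}'_q(\sle)$-components of the irreducible $\mathcal{U}_q(\slinf)$-module
generated by $\bempty$. So the $m^e_{\bs,\nu}$ are the branching coefficients,
graded by the $\slinf$-weight.

Let $\nu=\sum_y\nu_y\Lambda_{y,\infty}$ be a weight of level $l$. Set
\[
d_x=\sum_{y\geq x}\nu_y,\qquad a_x=d_x+d_{x+e}+d_{x+2e}+\cdots.
\]
We call $\nu$ \emph{admissible} if $a_x\geq a_{x+1}$ for all $x\in\Z$. In this
case, choose an integer $z\leq\min(s_0,\dots,s_{l-1})$ such that $d_x=l$ for all
$x\leq z$. Let $\kappa$ be the partition with columns $a_{z+1},a_{z+2},\dots$, and
let $\bar\kappa$ be the partition with columns $a_{z+e+1},a_{z+e+2},\dots$. The
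$b$-th column of the skew shape $\kappa/\bar\kappa$ has $d_{z+b}$ boxes.

\subsection{The decomposition and the branching rule}

We write $K_{\kappa/\bar\kappa,\tau}$ for the number of semistandard tableaux of
shape $\kappa/\bar\kappa$ and weight $\tau$, with weakly increasing rows and strictly
increasing columns. We write $c^{\kappa}_{\bar\kappa,\tau}$ for the
Littlewood--Richardson coefficient.

\begin{Th}\label{Th_LR}
If $\nu$ is not admissible, then $M^e_{\bs,\nu}=0$. Otherwise, put
$\tau=(s_{l-1}-z,\dots,s_0-z)$. Then
\[
M^e_{\bs,\nu}=K_{\kappa/\bar\kappa,\tau}
\qquad\text{and, if }s_0\leq\dots\leq s_{l-1},\qquad
m^e_{\bs,\nu}=c^{\kappa}_{\bar\kappa,\tau}.
\]
\end{Th}

\begin{proof}
A vertex of weight $\nu$ satisfies $N(x,l-1)=a_x$ and $N(x,-1)=a_{x+e}$. The first
assertion thus follows from Lemma \ref{Lem_word}.

Assume that $\nu$ is admissible. Given a vertex of weight $\nu$, fill the $b$-th
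column of $\kappa/\bar\kappa$, in increasing order, with the $c\in\{0,\dots,l-1\}$
such that $z+b\in B^c$. This is a bijection onto the fillings with strictly
increasing columns in which each $c$ occurs $s_c-z$ times. The boxes of $\bar\kappa$
and the boxes with entries $\leq c$ form a diagram whose $b$-th column has length
$N(z+b,c)$. So the filling is a semistandard tableau if and only if
$N(x,c)\geq N(x+1,c)$ for all $x>z$ and $0\leq c<l$. For $x\leq z$ this inequality
always holds, since
\[
N(x,c)=a_{x+e}+c+1\geq a_{x+e+1}+c+1\geq N(x+1,c).
\]
The other values of $c$ follow by periodicity. By Lemma \ref{Lem_word}, the highest
weight vertices correspond exactly to the semistandard tableaux. This gives the
first formula, as Kostka numbers do not depend on the order of the parts of the weight.

Now rotate the tableau by a half-turn and replace each entry $c$ by $l-c$. We obtain
a semistandard tableau of weight $\tau$ on the rotated shape. Condition (\ref{eq_ss})
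says that, for each $b$, the weight of its $b$ rightmost columns is a partition. By
the Littlewood--Richardson rule in its column form \cite{St}, the number of such
tableaux is the coefficient of the Schur function of $\tau$ in the skew Schur function
of the rotated shape. A half-turn does not change a skew Schur function, so this
number is $c^\kappa_{\bar\kappa,\tau}$.
\end{proof}

\begin{Exa}
Take $e=2$, $\bs=(2,3,6)$, and let $\nu$ be the weight of
$((3,1),(3,1),(2,2,1,1))$, the example of \cite[\S6.3]{JL}. With $z=0$ we have
$(d_1,\dots,d_8)=(2,2,1,1,2,1,1,1)$ and $(a_1,\dots,a_8)=(6,5,4,3,3,2,1,1)$. Hence
\[
m^2_{\bs,\nu}=c^{(8,6,5,3,2,1)}_{(6,4,3,1),\,(6,3,2)}.
\]
\end{Exa}

\begin{Rem}
The rows of $\kappa/\bar\kappa$ have length $e$, except those cut by the truncation
at $z$. Skew shapes of this kind occur in the spectral decomposition of level $e$
paths for $\sll$ due to Kirillov, Kuniba and Nakanishi \cite{KKN}. Theorem
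\ref{Th_LR} may be seen as a level-rank dual counterpart of that decomposition.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AIM} S. Allen, J. Isaac, C. Moscariello, R. Muth, B. D. Uwase and L. Walton,
Kleshchev multipartitions, affine Mirkovi\'c--Vilonen polytopes, and representations
of KLR algebras in type $A_1^{(1)}$, arXiv:2606.00421.

\bibitem{AKT} S. Ariki, V. Kreiman and S. Tsuchioka, On the tensor product of two
basic representations of $U_v(\widehat{sl}_e)$, Adv. Math. 218 (2008), 28--86.

\bibitem{FLOTW} O. Foda, B. Leclerc, M. Okado, J.-Y. Thibon and T. Welsh, Branching
functions of $A_{n-1}^{(1)}$ and Jantzen--Seitz problem for Ariki--Koike algebras,
Adv. Math. 141 (1999), 322--365.

\bibitem{Ge1} T. Gerber, Crystal isomorphisms in Fock spaces and Schensted
correspondence in affine type $A$, arXiv:1312.0021.

\bibitem{Ge2} T. Gerber, Triple crystal action in Fock spaces, Adv. Math. 329
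(2018), 916--954.

\bibitem{Ge3} T. Gerber, Cylindric multipartitions and level-rank duality,
arXiv:1809.09519.

\bibitem{GN} T. Gerber and E. Norton, The $\slinf$-crystal combinatorics of higher
level Fock spaces, arXiv:1704.02169.

\bibitem{Gr} C. Greene, An extension of Schensted's theorem, Adv. Math. 14 (1974),
254--265.

\bibitem{IMS} T. Imamura, M. Mucciconi and T. Sasamoto, Skew RSK dynamics: Greene
invariants, affine crystals and applications to $q$-Whittaker polynomials,
arXiv:2106.11922.

\bibitem{IMSS} T. Imamura, M. Mucciconi, T. Sasamoto and T. Scrimshaw, Skew column
RSK dynamics and the box-ball system, arXiv:2606.17525.

\bibitem{Ja} N. Jacon, Kleshchev multipartitions and extended Young diagrams,
arXiv:1706.07595.

\bibitem{JL1} N. Jacon and C. Lecouvey, Crystal isomorphisms for irreducible highest
weight $U_v(\widehat{sl}_e)$-modules of higher level, arXiv:0706.0680.

\bibitem{JL} N. Jacon and C. Lecouvey, A combinatorial decomposition of higher level
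Fock spaces, arXiv:1202.2668.

\bibitem{JL3} N. Jacon and C. Lecouvey, Keys and Demazure crystals for Kac--Moody
algebras, arXiv:1909.09520.

\bibitem{JMMO} M. Jimbo, K. C. Misra, T. Miwa and M. Okado, Combinatorics of
representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$, Comm. Math. Phys. 136
(1991), 543--566.

\bibitem{KKN} A. N. Kirillov, A. Kuniba and T. Nakanishi, Skew Young diagram method
in spectral decomposition of integrable lattice models II: higher levels, Nuclear
Phys. B 529 (1998), 611--638.

\bibitem{vL} M. A. A. van Leeuwen, Double crystals of binary and integral matrices,
arXiv:math/0605420.

\bibitem{Li} P. Littelmann, A plactic algebra for semisimple Lie algebras, Adv.
Math. 124 (1996), 312--331.

\bibitem{Lo} I. Losev, Supports of simple modules in cyclotomic Cherednik categories
$\mathcal{O}$, arXiv:1509.00526.

\bibitem{SV} P. Shan and E. Vasserot, Heisenberg algebras and rational double affine
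Hecke algebras, J. Amer. Math. Soc. 25 (2012), 959--1031.

\bibitem{St} J. R. Stembridge, A concise proof of the Littlewood--Richardson rule,
Electron. J. Combin. 9 (2002), Note 5.

\bibitem{Ti} P. Tingley, Three combinatorial models for $\widehat{sl}_n$ crystals,
with applications to cylindric plane partitions, arXiv:math/0702062.

\end{thebibliography}

\end{document}
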